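\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\free}{\mathit{free}}
\newcommand{\ltens}{\overset{\mathbb{L}}{\otimes}}

\title[Free dg-Lie algebroids via connections]{Free dg-Lie algebroids and square zero extensions via connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

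\begin{abstract}
We give short proofs of Grivaux's theorems describing the enveloping and jet algebras of a free dg-Lie algebroid and identifying them with the derived Ext and Tor algebras of a square zero extension. Both identifications come from one two-term resolution. The method also gives his formality theorem, and his extension theorem for modules bounded above. We show that the latter fails for unbounded modules.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Consider a closed embedding $X \subset Y$ of smooth schemes over a field $\kk$ of characteristic zero. Two sheaves of dg-algebras record how $X$ meets itself in $Y$, namely $\mathcal{O}_X \ltens_{\mathcal{O}_Y} \mathcal{O}_X$ and $\mathcal{RH}om_{\mathcal{O}_Y}(\mathcal{O}_X, \mathcal{O}_X)$. Arinkin and C\u{a}ld\u{a}raru \cite{AC} determined when the first one is formal. Calaque, C\u{a}ld\u{a}raru and Tu \cite{CCT} then recognized them as the jet and enveloping algebras of a dg-Lie algebroid. When $Y$ is replaced by a first order thickening of $X$, the derived tensor product was computed explicitly in \cite{G1}.
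\par \smallskip
In \cite{G}, Grivaux explained this computation by means of Kapranov's free Lie algebroids \cite{K}. A perfect module $V$ over a commutative dg-algebra $A$, with an anchor $\rho \colon V \to \mathbb{T}_A$, determines an Atiyah bimodule $\Sigma$, a square zero extension $B$ of $A$ by $V^*[-1]$, and a free dg-Lie algebroid with enveloping algebra $U$ and jet algebra $J$. The main result has two halves. The structure theorem \cite[Theorem 4.1]{G} describes $U$ as a union of explicit quotients of the $\Sigma^{\otimes n}$, with graded pieces $V^{\otimes n}$. The Koszul duality theorem \cite[Theorem 5.4]{G} gives, for $V$ in positive degrees, multiplicative quasi-isomorphisms
\[
U \simeq \RHom_B(A, A) \qquad \textrm{and} \qquad A \ltens_B A \simeq J.
\]
Its proof constructs a morphism from the free algebroid to the tangent complex of $A$ over $B$, passes to relative differential operators, and ends with an induction on truncations. The other approaches we know of belong to the general theory of formal moduli problems \cite{GR}, \cite{N}.
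\par \smallskip
The purpose of this paper is to prove both halves directly. A $U$-module is just an $A$-module $M$ with a connection along $V$, and the two-term complex $M \to V^* \otimes_A M$ is then a $B$-module. Looking at the top cohomology of a cone shows that its derived pullback to $A$ is $M$, provided $M$ is bounded above. For $M=J$ this complex is a commutative $B$-algebra which resolves $A$ and on which $U$ acts. Both quasi-isomorphisms, with their multiplicativity, are read off from it. No tangent complex, Chevalley--Eilenberg algebra or Poincar\'e--Birkhoff--Witt theorem is needed, and $A$ need not be cofibrant. We take only definitions from \cite{G}.
\par \smallskip
The two other theorems of \cite{G} come at little extra cost. The formality theorem \cite[Theorem 4.4]{G} follows from a one-step recursion, without the Baer sum computation of \cite[\S 3.3]{G}. The extension theorem \cite[Theorem 5.2]{G} is false in the generality in which it is stated. We prove it under two degree conditions, and show in \S\ref{examples} that neither can be dropped. We work over an affine base and do not revisit the globalization in \cite[\S 6]{G}.
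\par \smallskip
Several ingredients are borrowed. The link between free algebroids and connections is Kapranov's \cite[\S 2.3]{K}. Identifying $U$ by its universal property is the strategy of \cite{G}; we use the adjunction in the form given by Saracco \cite{S}. The action on the tensor algebra in \S\ref{structure} is that of Beggs and Brzezi\'nski \cite{BB}. The connection on jets is Grothendieck's (see \cite{NT} for Lie algebroids), and our resolution is a two-term analogue of the dual Koszul complexes used in \cite{L} and \cite{N}. Finally, the lifting criterion for modules bounded above is known for general connective ring spectra \cite{B}, by $\infty$-categorical methods and a connectivity argument; Lemma \ref{key} is a chain level version of it.

\section{Recollections}
\subsection{DG-modules}
Throughout, $A$ is a commutative dg-algebra (cdga) over $\kk$ with $\HH^i(A)=0$ for $i>0$. Modules are dg-modules unless we call them \textit{graded}. Unadorned $\otimes$ and $\Hom$ are over $A$, and $M^*=\Hom(M, A)$. Outside \S\ref{examples}, formulas are written for elements of even degree; the Koszul rule supplies the signs in general.
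\par \medskip
A module $P$ is \textit{cofibrant} if $\Hom(P, \star)$ preserves short exact sequences and acyclic modules. Such modules are graded projective, tensoring with them preserves quasi-isomorphisms, and they are stable under tensor product. Every module has a semi-free, hence cofibrant, resolution (see \cite[\S 3]{Ke}). A surjection onto a cofibrant module which has a section in the derived category $\D(A)$ has an actual section, because homotopies can be lifted.
\par \medskip
As in \cite{G}, a module is \textit{perfect} if it is built from $A$ by finitely many shifts, extensions and direct summands. A perfect module $V$ is cofibrant, $V^*$ is perfect, $V^{**}=V$, and $\Hom(V, M)=V^* \otimes M$.
\par \medskip
We write $\D^{\leq p}$ (resp. $\D^{\geq p}$) for the modules with cohomology in degrees $\leq p$ (resp. $\geq p$). Over any cdga with cohomology in nonpositive degrees, we have the standard estimates
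\begin{equation} \label{degrees}
\D^{\leq p} \ltens \D^{\leq q} \subset \D^{\leq p+q}, \qquad \RHom(\D^{\leq p}, \D^{\geq q}) \subset \D^{\geq q-p}.
\end{equation}

\subsection{Enveloping algebras and jets} \label{jets}
Let $\mathbb{T}_A$ be the module of derivations of $A$. An \textit{anchored module} is a module $V$ with a morphism $\rho \colon V \to \mathbb{T}_A$. A \textit{dg-Lie algebroid} is an anchored module $L$ with a $\kk$-linear dg-Lie bracket, preserved by $\rho$, such that $[\ell, a\ell']=a[\ell, \ell']+\rho(\ell)(a)\ell'$. The left adjoint of the functor forgetting the bracket is denoted by $\free$.
\par \medskip
The enveloping algebra $\mathrm{U}(L)$ is defined by generators and relations \cite{R}: a morphism of dg-algebras $\mathrm{U}(L) \to R$ consists of a morphism of dg-algebras $A \to R$ and a morphism of dg-Lie algebras $f \colon L \to R$ with
\begin{equation} \label{envelope}
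f(a\ell)=af(\ell), \qquad [f(\ell), a]=\rho(\ell)(a).
\end{equation}
In particular $\mathrm{U}(L)$ acts on $A$, and we write $w(a)$ for this action. The coproduct $\Delta(w)=\sum w' \otimes w''$ is the morphism of left modules determined by
\begin{equation} \label{coproduct}
\Delta(1)=1 \otimes 1, \qquad \Delta(\ell w)=\sum \left( \ell w' \otimes w''+w' \otimes \ell w'' \right).
\end{equation}
The \textit{jet algebra} $\mathrm{J}(L)$ is the dual of the left module $\mathrm{U}(L)$. It is a commutative $A$-algebra, with
\[
(a\phi)(w)=a\phi(w), \qquad (\phi \psi)(w)=\sum \phi(w')\psi(w''),
\]
and $\ev(\phi)=\phi(1)$ is an augmentation. The algebra $\mathrm{U}(L)$ acts $A$-linearly on it by
\[
(r_u\phi)(w)=\phi(wu).
\]
The operators $r_a$, for $a$ in $A$, make $\mathrm{J}(L)$ a bimodule. By \eqref{coproduct} and induction on the length of $w$, we have $wa=\sum w'(a)w''$. Hence $r_a$ is multiplication by the jet $j(a) \colon w \mapsto w(a)$, and $j \colon A \to \mathrm{J}(L)$ is a morphism of cdgas with $\ev \circ j=\mathrm{id}$.

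\section{Atiyah bimodules and connections}
\subsection{Definitions}
Fix an anchored module $(V, \rho)$. Its \textit{Atiyah bimodule} is the left module $\Sigma=Ae \oplus V$, where $e$ is closed of degree zero, with right action
\[
ea=ae, \qquad va=av+\rho(v)(a)e.
\]
It is an extension of $V$ by $A$, on both of which the two actions agree.

\begin{definition}
A \textit{graded connection} on a module $M$ is a degree zero map $V \otimes_{\kk} M \to M$, written $v \otimes m \mapsto \nabla_v m$, such that
\[
\nabla_{av}m=a\nabla_vm, \qquad \nabla_v(am)=a\nabla_vm+\rho(v)(a)m.
\]
It is a \textit{connection} if it is moreover a chain map.
\end{definition}
Equivalently, a graded connection is a morphism of graded bimodules $\Sigma \to \End_{\kk}(M)$ sending $e$ to the identity. Given one, all the others are obtained by adding $A$-bilinear maps. Graded connections pass to tensor products by the Leibniz rule, and to shifts, direct sums and graded direct summands. Since $\rho$ is a connection on $A$, every graded projective module has a graded connection.

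\subsection{Derived connections and the HKR class}
Suppose that $V$ is perfect, so that $\Sigma$ is perfect on either side. The \textit{HKR class} $\Theta_M$ is the extension class of
\begin{equation} \label{HKR}
0 \to M \to \Sigma \otimes M \to V \otimes M \to 0.
\end{equation}
A \textit{derived connection} on $M$ is a section in $\D(A)$ of the evaluation at $e$,
\begin{equation} \label{jetone}
\Sigma^* \otimes M=\Hom(\Sigma, M) \to M.
\end{equation}
Here $A$ acts on the source through its right action on $\Sigma$.

\begin{lemma} \label{strict}
Let $P$ be a cofibrant resolution of $M$. The following are equivalent: $\Theta_M$ vanishes; $M$ has a derived connection; $P$ has a connection.
\end{lemma}
\begin{proof}
The first two conditions are invariant under quasi-isomorphism, so we may take $M=P$. As $V \otimes P$ and $P$ are cofibrant, they say that \eqref{HKR} has an actual retraction and that \eqref{jetone} has an actual section. By adjunction, either datum is a bimodule morphism $\Sigma \to \End_{\kk}(P)$ sending $e$ to the identity.
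\end{proof}

\section{The enveloping algebra of a free Lie algebroid}
\subsection{Structure theorem} \label{structure}
Put $U=\mathrm{U}(\free(V, \rho))$ and $J=\mathrm{J}(\free(V, \rho))$, and let $\T\Sigma$ be the tensor algebra of the bimodule $\Sigma$. Let $\Sigma^{[n]}$ be the coequalizer of the $n$ maps $\Sigma^{\otimes n-1} \to \Sigma^{\otimes n}$ that insert $e$. These maps all induce the same morphism $\Sigma^{[n-1]} \to \Sigma^{[n]}$.
\par \medskip
A bimodule has \textit{order $\leq n$} if it is killed by any $n+1$ successive commutators with elements of $A$. It is \textit{nilpotent} if each element is killed in this way for some $n$.

\begin{theorem} \label{main1}
Let $(V, \rho)$ be an anchored module.
\begin{enumerate}
\item[(a)] The product of $\T\Sigma$ induces a unique algebra structure on $\varinjlim \Sigma^{[n]}$.
\item[(b)] This algebra is canonically isomorphic to $U$, compatibly with the maps from $A$. The image $\F^n$ of $\Sigma^{[n]}$ in $U$ has order $\leq n$, so $U$ is a nilpotent bimodule.
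\item[(c)] If $V$ is graded projective, for instance perfect, then $\F^n \simeq \Sigma^{[n]}$ and $\Gr^n U \simeq V^{\otimes n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The sum $S=\bigoplus_n \Sigma^{[n]}$ is the quotient of $\T\Sigma$ obtained by making $e$ central, and the transition maps are multiplication by $e$. Therefore
\[
\varinjlim \Sigma^{[n]}=S/(e-1)S=\T\Sigma/(e-1).
\]

(b) For a morphism of dg-algebras $A \to R$, let $\mathrm{At}(R)$ be the module of pairs $(r, \theta)$ in $R \times \mathbb{T}_A$ such that $[r, a]=\theta(a)$ for all $a$. It is a dg-Lie algebroid for the componentwise commutator, with anchor the second projection. By \eqref{envelope}, morphisms $U \to R$ under $A$ are algebroid morphisms $\free(V, \rho) \to \mathrm{At}(R)$, that is, anchored morphisms $V \to \mathrm{At}(R)$. These are the bimodule morphisms $\Sigma \to R$ sending $e$ to $1$. Hence $U=\T\Sigma/(e-1)$.
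\par \medskip
Since $S/eS=\T V$, we have exact sequences of bimodules
\begin{equation} \label{rightexact}
\Sigma^{[n-1]} \to \Sigma^{[n]} \to V^{\otimes n} \to 0,
\end{equation}
and thus surjections $V^{\otimes n} \to \Gr^nU$. In particular $[A, \F^n] \subset \F^{n-1}$, which bounds the order of $\F^n$.
\par \medskip
(c) Choose a graded connection $\nabla$ on $V$ and extend it to $\T V$ by the Leibniz rule. The formula
\[
v \cdot t=v \otimes t+\nabla_vt
\]
defines another graded connection on $\T V$, because $v \otimes t$ is bilinear. So the graded algebra $U=\T\Sigma/(e-1)$ acts on $\T V$. The map $u \mapsto u \cdot 1$ sends $\F^{n-1}$ to tensors of length less than $n$, and sends $v_1 \cdots v_n$ to $v_1 \otimes \cdots \otimes v_n$ plus such tensors. It therefore induces a left inverse of the surjection $V^{\otimes n} \to \Gr^nU$, which is thus bijective. By \eqref{rightexact} and induction on $n$, the surjection $\Sigma^{[n]} \to \F^n$ is bijective too.
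\end{proof}

\begin{center}
\textit{Until the end of \S\ref{sqz}, the module $V$ is perfect.}
\end{center}

\begin{remark} \label{tower}
By (c), $\F^n$ is perfect on either side. Put $J_n=(\F^n)^*$. Then $J=\varprojlim J_n$, and $J_n \to J_{n-1}$ is onto with kernel $(V^*)^{\otimes n}$. As $\Sigma$ is perfect, the dual of $\Sigma^{\otimes n}$ is $(\Sigma^*)^{\otimes n}$. So $J_n$ is the equalizer of the $n$ maps $(\Sigma^*)^{\otimes n} \to (\Sigma^*)^{\otimes n-1}$ given by evaluation at $e$.
\end{remark}

\subsection{Formality}
For a module $M$, the module $M_V=U \otimes M$ is filtered by the $\F^nM_V=\F^n \otimes M$, with graded pieces $V^{\otimes n} \otimes M$. A filtration \textit{splits} if each projection onto a graded piece has a section in $\D(A)$.

\begin{theorem}
For any module $M$, the following are equivalent:
\begin{enumerate}
\item[(a)] the filtration of $M_V$ splits;
\item[(b)] the filtration of $\F^2M_V$ splits;
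\item[(c)] $\Theta_M=0$ and $\Theta_{V \otimes M}=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $M$ is cofibrant. By definition, $\F^1M_V$ splits exactly when $\Theta_M=0$. In that case \eqref{HKR} has a section $s$, and
\[
M \oplus (V \otimes M)_V \to M_V, \qquad (m, u \otimes x) \mapsto 1 \otimes m+u\,s(x)
\]
is a filtered morphism if the filtration of $(V \otimes M)_V$ is shifted by one. It is the identity on graded pieces, hence a filtered isomorphism. By induction, $\F^nM_V$ splits if and only if $\Theta_{V^{\otimes i} \otimes M}=0$ for $0 \leq i<n$. This gives (a) $\Rightarrow$ (b) $\Leftrightarrow$ (c).
\par \medskip
For (c) $\Rightarrow$ (a), by Lemma \ref{strict} and induction, it is enough to build a connection on $V \otimes V \otimes M$ from connections $\nabla$ on $M$ and $\nabla'$ on $V \otimes M$. Choose a graded connection $\nabla^V$ on $V$ and write
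\[
\nabla'=\nabla^V \otimes 1+1 \otimes \nabla+\alpha,
\]
with $\alpha$ bilinear. Let $\partial$ denote the commutator with the differentials. Then $\partial \nabla^V$ is bilinear and $\partial\alpha=-\partial\nabla^V \otimes 1$. Let $\alpha_{13}$ be $\alpha$ acting on the first and third factors of $V \otimes V \otimes M$. The graded connection $\nabla^V \otimes 1+1 \otimes \nabla'+\alpha_{13}$ is killed by $\partial$, so it is a connection.
\end{proof}

\section{Square zero extensions} \label{sqz}
\subsection{Setting} \label{setting}
Let $\delta \colon A \to V^*$ be the derivation transposed from $\rho$. A connection on $M$ is the same as a chain map $\nabla \colon M \to V^* \otimes M$ such that
\begin{equation} \label{leibniz}
\nabla(am)=\delta a \otimes m+a\nabla m.
\end{equation}
Let $\varepsilon$ be a closed symbol of degree one and square zero. The shifted cone of $\nabla$ is
\[
C(M)=M \oplus \varepsilon (V^* \otimes M), \qquad \textrm{with differential } d+\varepsilon\nabla.
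\]
The cdga $B=C(A)$ is the square zero extension of $A$ by $I=V^*[-1]$ called $\mathcal{A}_{V, \rho}$ in \cite{G}. It contains $A$ as a graded subalgebra, and $C(M)=B \otimes M$ as a graded module.
\par \medskip
For an arbitrary degree zero map $\nabla$, the operator $d+\varepsilon \nabla$ satisfies the Leibniz rule over $B$ exactly when \eqref{leibniz} holds, and it has square zero exactly when $\nabla$ is a chain map. Thus \textit{connections on $M$ are the same as $B$-module differentials on $B \otimes M$ lifting that of $M$.}
\par \medskip
For the rest of this section we assume that $I$ has no cohomology in positive degrees, that is,
\begin{equation} \label{hyp}
V^* \in \D^{\leq -1}.
\end{equation}
The estimates \eqref{degrees} then hold over $B$ as well.

\begin{lemma} \label{key}
Let $M$ be a module with a connection, whose cohomology is bounded above. Then the natural morphism $A \ltens_B C(M) \to M$ is a quasi-isomorphism.
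\end{lemma}

\begin{proof}
Let $g \colon P \to C(M)$ be a cofibrant resolution over $B$, put $\overline{P}=A \otimes_B P$, and let $f \colon \overline{P} \to M$ be the reduction of $g$. Since $I^2=0$, we have a morphism of exact sequences
\[
\begin{CD}
0 @>>> I \otimes \overline{P} @>>> P @>>> \overline{P} @>>> 0 \\
@. @VV{1 \otimes f}V @VV{g}V @VV{f}V @. \\
0 @>>> I \otimes M @>>> C(M) @>>> M @>>> 0.
\end{CD}
\]
As $g$ is a quasi-isomorphism, the cone $Q$ of $f$ has the same cohomology as $I[1] \otimes Q=V^* \otimes Q$. By \eqref{degrees} over $B$, the module $Q$ lies in some $\D^{\leq p}$. By \eqref{hyp} it then lies in $\D^{\leq p-1}$, and so on. Hence $Q$ is acyclic.
\end{proof}

\subsection{Extension theorem}
\begin{theorem} \label{extension}
The derived pullback of any $B$-module has a derived connection. Conversely, an $A$-module which has a derived connection and whose cohomology is bounded above is the derived pullback of a $B$-module.
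\end{theorem}

\begin{proof}
Let $P$ be a semi-free $B$-module. A basis identifies the graded module $P$ with $B \otimes \overline{P}$, so by \S\ref{setting} we have $P \simeq C(\overline{P})$ for a connection on $\overline{P}$. The converse follows from Lemmas \ref{strict} and \ref{key}.
\end{proof}

\subsection{Koszul duality}
The Grothendieck connection on $J$ is given by
\[
(\nabla_v\phi)(w)=\rho(v)(\phi(w))-\phi(vw).
\]
The right-hand side is $A$-linear in $w$ because $[v, a]=\rho(v)(a)$ in $U$, and the two axioms of a connection are immediate. The operators $\nabla_v$ commute with the $r_u$ and kill $j(A)$. By \eqref{coproduct} they are derivations of $J$. Consequently
\[
K=C(J)
\]
is a commutative $B$-algebra, $U$ acts $B$-linearly on it through $r$, and $j$ is a morphism of cdgas from $A$ to $K$. We still write $\ev$ for the morphism of $B$-algebras $K \to J \to A$.

\begin{lemma} \label{resolution}
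The morphism $\ev \colon K \to A$ is a quasi-isomorphism, with section $j$.
\end{lemma}

\begin{proof}
The map $(\ev, \nabla) \colon J \to A \oplus \Hom(V, J)$ is the limit of the maps
\[
J_n \to A \oplus \Hom(V, J_{n-1}), \qquad n \geq 0,
\]
where $J_{-1}=0$. For $n=0$ this is the identity of $A$. If $n \geq 1$ and $\phi$ vanishes on $\F^{n-1}$, then $(\nabla_v\phi)(w)=-\phi(vw)$ for $w$ in $\F^{n-1}$. So the map induced on the kernels of the transition morphisms is, up to sign, the canonical isomorphism
\[
(V^{\otimes n})^* \simeq \Hom(V, (V^{\otimes n-1})^*).
\]
By induction all these maps are bijective, and so is $(\ev, \nabla)$. Hence $\nabla$ is onto, and $\ev$ maps its kernel isomorphically to $A$.
\end{proof}

\begin{theorem} \label{main2}
Let $V$ be a perfect anchored module satisfying \eqref{hyp}. There are natural multiplicative morphisms, compatible with the bimodule structures,
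\[
A \ltens_B A \to J \qquad \textit{and} \qquad U \to \RHom_B(A, A).
\]
The first is a quasi-isomorphism. So is the second if the cohomology of $A$ is bounded.
\end{theorem}

\begin{proof}
By Remark \ref{tower} and \eqref{hyp}, the kernel of the surjection $J_{n+1} \to J_n$ lies in $\D^{\leq -n-1}$. Each tower $\HH^i(J_n)$ is therefore eventually constant, and the Milnor exact sequence gives
\begin{equation} \label{stable}
\HH^i(J) \xrightarrow{\ \sim\ } \HH^i(J_n) \qquad \textrm{for } i \geq -n.
\end{equation}
In particular $J$ lies in $\D^{\leq 0}$, and Lemma \ref{key} applies to it.
\par \medskip
\fbox{\textit{The jet algebra}}
\par \medskip
By Lemmas \ref{resolution} and \ref{key}, the two morphisms of cdgas
\[
A \ltens_B A \xleftarrow{\ 1 \otimes \ev\ } A \ltens_B K \longrightarrow A \otimes_B K=J
\]
are quasi-isomorphisms. The first copy of $A$ maps to $J$ by the unit, and the second by the section $j$ of $\ev$. By \S\ref{jets}, this is the bimodule structure of $J$.
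\par \medskip
\fbox{\textit{The enveloping algebra}}
\par \medskip
Let $g \colon P \to K$ be a semi-free resolution over $B \otimes_{\kk} U$. Since $\kk$ is a field, $P$ is cofibrant over $B$. By Lemma \ref{resolution} it resolves $A$, so the dg-algebra $\End_B(P)$ is a model of $\RHom_B(A, A)$. The action of $U$ is a morphism of dg-algebras
\[
U \to \End_B(P).
\]
On $A \subset U$ it represents the action of $A$ on itself, because $\ev(r_a\phi)=a\,\ev(\phi)$. So it respects the bimodule structures.
\par \medskip
Compose it with the quasi-isomorphism
\[
\End_B(P) \to \Hom_B(P, A)=\Hom(\overline{P}, A)
\]
induced by $\ev \circ g$. Let $f \colon \overline{P} \to J$ be the reduction of $g$, which is a quasi-isomorphism by Lemma \ref{key}. As $\ev(r_u\phi)=\phi(u)$, the composite sends $u$ to the linear form $p \mapsto f(p)(u)$. Its restriction to $\F^n=J_n^*$ is therefore the transpose of
\[
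\overline{P} \xrightarrow{\ f\ } J \to J_n.
\]
This is a morphism of cofibrant modules, whose cone lies in $\D^{\leq -n-1}$ by \eqref{stable}. If $A$ lies in $\D^{\geq c}$, the dual of the cone lies in $\D^{\geq c+n+1}$ by \eqref{degrees}. So for fixed $i$, the map $\HH^i(\F^n) \to \HH^i(\End_B(P))$ is bijective for all large $n$. We conclude because $U$ is the union of the $\F^n$.
\end{proof}

It remains to check that this covers the hypotheses of \cite[Theorem 5.4]{G}.

\begin{corollary}
If $A$ is concentrated in nonpositive degrees and $V$ in positive degrees, then \eqref{hyp} holds, both morphisms of Theorem \ref{main2} are quasi-isomorphisms, and the bimodules $U$ and $J$ are nilpotent.
\end{corollary}

\begin{proof}
By the graded Nakayama lemma, $V \simeq A \otimes_{A^0} W$ as a graded module, where $W=V/A^{<0}V$ is finitely generated projective over $A^0$ and lies in positive degrees. So $V^*$ lies in negative degrees.
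\par \medskip
An idempotent of $A^0$ splits the situation into the case $W=0$, where $B=U=J=A$, and the case where $W$ is faithfully flat. In the latter, as $V$ is bounded below, there is an $N$ such that $A^i=0$ for $i \leq -N$. So Theorem \ref{main2} applies.
\par \medskip
The nilpotence of $U$ is part of Theorem \ref{main1}. On $J$, the commutator with $a$ is multiplication by $a-j(a)$. This element vanishes if $|a|=0$, since the kernel of $\ev \colon J \to A$ lies in negative degrees. A product of $2N$ such elements with $|a|<0$ vanishes too, since each term of its expansion has at least $N$ factors in $A^{<0}$ or in $j(A^{<0})$.
\end{proof}

\section{On the hypotheses} \label{examples}
The examples of this section are not used in the proofs above.

\subsection{Projectivity in the structure theorem}
Perfectness is a standing assumption in \cite{G} from \S 3.3 on, and Theorem \ref{main1} (c) does need some such condition. Take $A=\kk[x, y]/(x, y)^2$ and $V=\kk v \oplus \Hom_{\kk}(A, \kk)$, where $xv=yv=0$. Let $\rho(v)=x\partial_x$, and let $\rho$ vanish on the second summand. That summand contains elements $m$, $m'$ with $xm=ym' \neq 0$. In $U$ we have $vx=x$ and $vy=0$, so $xm=vxm=vym'=0$. Hence $V \to \Gr^1U$ is not injective.

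\subsection{Boundedness in Koszul duality}
Take $A=\kk[y]$ with $|y|=-2$, $V=A[-2]$ and $\rho=0$. The second morphism of Theorem \ref{main2} is $\bigoplus_n A[-2n] \to \prod_n A[-2n]$, which is not onto in degree zero. So \eqref{hyp} alone is not enough; the same boundedness assumption on $A$ appears in \cite{N}. When $A$ has unbounded cohomology and $V$ lies in positive degrees only cohomologically, as is allowed in \cite[\S 6.1]{G}, we make no claim about this second morphism.

\subsection{Degree conditions in the extension theorem}
In \cite[Theorem 5.2]{G} the module $M$ is arbitrary, and the only degree assumption on $V$ is that it lies in $\D^{\geq 1}$. We give two counterexamples to that statement.
\par \medskip
\fbox{\textit{Condition \eqref{hyp} cannot be dropped}}
\par \medskip
Let $A=\kk[x, t]$, let $V^*$ be the complex $A \xrightarrow{t} A$ in degrees $-1$ and $0$, and let $\delta=\partial_x$. Then $V$ is quasi-isomorphic to $(A/tA)[-1]$, and $B$ to the subring $\kk+tA$. The module $M=A[x^{-1}]$ has the connection $\partial_x$. The map $\kk+tA \to A/tA$ factors through $\kk$. So if $M$ were a derived pullback, $M/tM=\kk[x, x^{-1}]$ would be free over $\kk[x]$, which it is not.
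\par \medskip
\fbox{\textit{The bound on $M$ cannot be dropped}}
\par \medskip
Barkan \cite{B} observed that, for unbounded modules, some null-homotopies of the obstruction do not come from lifts. In the following example none does. It is built from the matrix factorization $(x^2, y^2)$ of $(xy)^2$, in the sense of \cite{E}.
\par \medskip
Let $A=\kk[x, y, \xi]$ with $|x|=|y|=0$, $|\xi|=-1$ and $d\xi=xy$. Let $V=A[-1]$, with generator anchored to $\partial_\xi$. Then $V$ lies in $\D^{\geq 1}$ and \eqref{hyp} holds. A connection is a $\kk[x, y]$-linear operator $\nabla$ of degree one with $d\nabla+\nabla d=0$ and $\nabla\xi+\xi\nabla=1$.
\par \medskip
Put $c_i=x^2$ for $i$ even and $c_i=y^2$ for $i$ odd. On $M=\bigoplus_{i \in \mathbb{Z}} Ae_i$, with $|e_i|=i$, set
\[
de_i=c_ie_{i+1}-xy\,\xi e_{i+2}, \qquad \nabla e_i=\xi e_{i+2}.
\]
From $c_ic_{i+1}=(xy)^2$ and
\[
d(\xi e_{i+2})=xy\,e_{i+2}-c_i\,\xi e_{i+3}=-\nabla de_i
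\]
we get that $d^2=0$ and that $\nabla$ is a connection. The submodule $(\xi, xy)M$ has the $\kk[x, y]$-basis formed by the $\xi e_i$ and the $d(\xi e_i)$, so it is acyclic. The quotient is the periodic complex over $\kk[x, y]/(xy)$ with differentials $c_i$. Hence $\HH^i(M)$ is a line killed by $x$ and $y$, spanned by $ye_i$ for $i$ even and by $xe_i$ for $i$ odd.
\par \medskip
For any module $N$ quasi-isomorphic to $M$, consider the Massey product
\[
\mu \colon \HH^i(N) \to \HH^{i-1}(N), \qquad \mu[m]=[xq-\xi m] \quad \textrm{where } dq=ym.
\]
It does not depend on $q$ because $x$ kills the cohomology. It vanishes on a boundary $m=dp$, as $xyp-\xi\,dp=d(\xi p)$. It commutes with quasi-isomorphisms, and the periodic complex shows that it is zero for $i$ odd.
\par \medskip
Now let $\nabla$ be any connection on $N$. Since $d(-\nabla q)=y\nabla m$, we have
\[
(\nabla\mu+\mu\nabla)[m]=[x\nabla q-m+\xi\nabla m]+[-x\nabla q-\xi\nabla m]=-[m].
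\]
For $i$ even, $\mu\nabla$ vanishes on $\HH^i(N)$, so $\nabla \colon \HH^{i-1}(N) \to \HH^i(N)$ is bijective. Exchanging $x$ and $y$ gives the same for $i$ odd. Thus $C(N)$ is acyclic.
\par \medskip
Suppose that $M$ is quasi-isomorphic to $\overline{P}$ for a semi-free $B$-module $P$. As in the proof of Theorem \ref{extension}, $P \simeq C(\overline{P})$ for some connection. So $P$ is acyclic, hence contractible, and $M$ is acyclic, a contradiction. Therefore $M$ has a connection but is not a derived pullback.

\end{document}
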